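\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\sub{\subseteq}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\rA{\mathrm A}
\def\rB{\mathrm B}
\def\rC{\mathrm C}
\def\rD{\mathrm D}
\def\rE{\mathrm E}
\def\rF{\mathrm F}
\def\rG{\mathrm G}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fr{\mathfrak r}
\def\fs{\mathfrak s}
\def\fu{\mathfrak u}
\def\tl{\tilde\lambda}
\def\Ind{\operatorname{Ind}}
\def\Irr{\operatorname{Irr}}
\def\End{\operatorname{End}}
\def\Log{\operatorname{Log}}
\def\tr{\operatorname{tr}}
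\def\hgt{\operatorname{ht}}
\def\rad{\operatorname{rad}}
\def\GL{\mathrm{GL}}

\title{An orbit method at good primes for Sylow $p$-subgroups of finite Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of a finite Chevalley group $G$ of characteristic $p$, where $p$ is good for $G$, and let $h$ be the Coxeter number. For $h\le\max\{6p,10p-21\}$ we parameterize the irreducible characters of $U$ by its coadjoint orbits. The character attached to an orbit $\cO$ has degree $|\cO|^{1/2}$, and is induced from a linear character of an explicit subgroup. The classical orbit method requires $h\le p$; the new range contains every good prime for every exceptional group, including $\rE_7$ and $\rE_8$, and for every group of rank at most $9$. We also show that, in each characteristic, no parametrization with the same compatibility with normal subgroups exists for certain groups of type $\rA$ of large rank.
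\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite Chevalley group over $\F_q$, of characteristic $p$, whose root system $\Phi$ is irreducible of rank $r$ and Coxeter number $h$. Let $U$ be the Sylow $p$-subgroup of $G$ corresponding to a positive system $\Phi^+$, and let $\fu$ be its Lie algebra over $\F_q$. Throughout, $p$ is good for $G$. Thus $p>2$ outside type $\rA$, $p>3$ in the exceptional types, and $p>5$ in type $\rE_8$.

Goodwin, Le, Magaard and Paolini \cite{GLMP} parameterized $\Irr(U)$ for $G$ of type $\rF_4$ and $p$ odd, and constructed each character by inducing a linear character. They found that the answer has the same form for all good primes. Our purpose is to give a parametrization and a construction for all exceptional types and all good primes, and for classical types in a wide range. The labels are the coadjoint orbits, that is, the $U$-orbits on $\fu^*$.

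Write $\Phi^+=\{\alpha_1,\dots,\alpha_N\}$ in order of nondecreasing height. In type $\rA$ we allow, more generally, any enumeration that refines the usual partial order and starts with the simple roots. Let $U_i$ be the product of the root subgroups for $\alpha_i,\dots,\alpha_N$, and let $\fu_i$ be its Lie algebra. Fix a nontrivial character $\psi:\F_q\to\C^\times$. In \S\ref{ss:log} we define a $U$-equivariant bijection $\sigma:U\to\fu$, which takes the place of the logarithm.

\begin{theorem}\label{thm:main}
Suppose that $p$ is good for $G$ and that
\begin{equation}\label{eq:range}
h\le\max\{6p,\,10p-21\}.
\end{equation}
Then there is a bijection $\cO\mapsto\chi_\cO$ from the set of coadjoint orbits of $U$ to $\Irr(U)$ with the following properties.
\begin{itemize}
\item[(a)] $\chi_\cO(1)=|\cO|^{1/2}$.
\item[(b)] $\chi_\cO$ is induced from a linear character of a subgroup, both of which are constructed from a point of $\cO$ in \S\ref{ss:top}.
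\item[(c)] If $i>r$ and $\lambda\in\cO$ vanishes on $[\fu_i,\fu_i]$, then the restriction of $\psi\circ\lambda\circ\sigma$ to $U_i$ is a linear character, and $\chi_\cO$ lies over it.
\end{itemize}
Condition \eqref{eq:range} holds for every good prime if $G$ is of exceptional type or $r\le 9$.
\end{theorem}

Goodwin, Mosch and R\"ohrle \cite{GMR} parameterized the coadjoint orbits for all good primes when $r\le8$ and $G$ is not of type $\rE_8$. In these cases they found that the number of orbits of size $q^{2d}$ is a polynomial in $q-1$ with nonnegative integer coefficients. They transferred this to characters for $p\ge h$, using Kazhdan's form \cite{Ka} of the Kirillov orbit method, and they asked for an explicit bijection between orbits and characters in general. Theorem \ref{thm:main} provides one in the range \eqref{eq:range}, and it has the following immediate consequence.

\begin{corollary}\label{cor:rank8}
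Suppose that $r\le 8$ and that $G$ is not of type $\rE_8$. For every good prime, the orbit representatives of \cite{GMR} parameterize $\Irr(U)$, and the number of irreducible characters of degree $q^d$ is given by the polynomial obtained there for $p\ge h$.
\end{corollary}

For instance, in type $\rE_7$ the parametrization is uniform for $p\ge5$, where previously $p\ge19$ was needed, and in types $\rB_8$, $\rC_8$ and $\rD_8$ it is uniform for all odd $p$. In type $\rE_8$, Theorem \ref{thm:main} lowers the bound for the orbit correspondence from $p\ge31$ to $p\ge7$; we do not list the orbits in this case.

One would like to remove \eqref{eq:range} altogether. Our second theorem shows that this is impossible.

\begin{theorem}\label{thm:fail}
For every prime power $q$ there are a group $G$ of type $\rA_{n-1}$ over $\F_q$ and an enumeration of $\Phi^+$ as above for which no bijection satisfies both \textup{(a)} and \textup{(c)}. If $p$ is odd, one can take $n=16p^5$.
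\end{theorem}

We do not determine the exact point of failure. Nor do we decide whether a bijection satisfying (a) alone exists for all classical groups in good characteristic.

We now compare these results with earlier work. Le, Magaard and Paolini extended the methods of \cite{GLMP} to types $\rD_6$ and $\rE_6$ for all primes \cite{LMP1}, and to type $\rF_4$ for $p=2$ \cite{LMP2}. These papers and \cite{GLMP} include bad primes, which we do not treat. For the unitriangular group of degree $n=h$, Sangroniz \cite{Sa} established the orbit method for $n<2p$, and Evseev \cite{Ev} determined the character degrees for $n\le13$ by computer. Marberg \cite{Ma} showed that Kirillov's character formula, with the truncated exponential, fails for $n>6p$; we make no claim about that formula. Recent work on particular families of characters, such as \cite{IV}, assumes that $p$ is large.

For every good prime, the degrees of $U$ are known to be powers of $q$, and each irreducible character is known to be induced from a linear character of the rational points of a connected subgroup. This follows from theorems of Boyarchenko and Drinfeld \cite{Bo}, as centralizers in the algebraic group underlying $U$ are connected \cite{Go}. What is new in Theorem \ref{thm:main} is the correspondence with orbits, which determines how often each degree occurs, and the explicit construction.

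The proof runs as follows. We embed $U$ in a matrix algebra and use the projection onto the Lie algebra, as in \cite{BR} and \cite{GMR}. For $\lambda\in\fu^*$, the stabilizers of the restrictions of $\lambda$ to the $\fu_i$ then lie in associative subalgebras on which $\lambda$ behaves like a trace. A truncated logarithm is adequate if $\lambda$ kills long products in these subalgebras; a condition of this kind also appears in \cite{Ma}. We need the logarithm only on $U_{r+1}$, so the products in question have height at least $2p$. In Section \ref{sec:vanish} we show that they are killed, because the orbits on elements of such height are closed under scaling. In Section \ref{sec:param} we construct the characters from a group version of Vergne's polarizations \cite[\S1.12]{Di}. Theorem \ref{thm:fail} is proved in Section \ref{sec:large}. For $h\le6p$, and so for all exceptional groups, the proof of Theorem \ref{thm:main} uses no computer calculation and no classification of $U$-orbits.

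\section{Preliminaries}\label{sec:prelim}

\subsection{Characters of finite groups}\label{ss:chars}
Let $M$ be a normal subgroup of a finite group $\Gamma$ and let $\eta\in\Irr(M)$. We write $\Irr(\Gamma\mid\eta)$ for the set of irreducible characters of $\Gamma$ lying over $\eta$, and put $\eta^u(v)=\eta(uvu^{-1})$. The group commutator is $(u,v)=uvu^{-1}v^{-1}$; square brackets always denote Lie brackets. We use Clifford theory as in \cite[Chapter 6]{Is}, and the following standard facts.
\begin{itemize}
\item[(C1)] If a subgroup $K$ normalizes a subgroup $H$, then a linear character of $K$ and a $K$-invariant linear character of $H$ that agree on $K\cap H$ have a unique common extension to a linear character of $KH$.
\item[(C2)] If $HM=\Gamma$, then $\Ind_H^\Gamma\theta$ restricts to $\Ind_{H\cap M}^M(\theta|_{H\cap M})$.
\item[(C3)] If $\Gamma/M$ is abelian and $\eta$ has an extension $\xi$ to $\Gamma$, then $\beta\mapsto\beta\xi$ is a bijection from $\Irr(\Gamma/M)$ to $\Irr(\Gamma\mid\eta)$.
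\item[(C4)] If $\eta$ has $m$ conjugates under $\Gamma$, then $\sum_{\chi\in\Irr(\Gamma\mid\eta)}\chi(1)^2=|\Gamma:M|\,m\,\eta(1)^2$.
\end{itemize}

\subsection{An associative algebra containing $U$}\label{ss:alg}
Put $k=\F_q$. The group $U$ does not depend on the isogeny type of $G$. We may therefore take $G$ to be $\GL(V)$, $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$ in the classical types, and the adjoint group acting on its Lie algebra $V$ in the exceptional types. Let $\fg\sub E=\End_k(V)$ be the Lie algebra of $G$, and let $\fb\supseteq\fu$ be the Borel subalgebra. We write $e_\alpha$ for the root vectors, $x_\alpha(t)$ for the root elements and $X_\alpha$ for the root subgroups, and abbreviate the index $\alpha_i$ to $i$.

Since $p$ is good, the form $\tr(ab)$ is nondegenerate on $\fg$; see \cite[I.5.3]{SS} or \cite[\S2.2]{GMR}. So $E=\fg\oplus\fm$ with $\fm=\fg^\perp$. The projection $\pi:E\to\fg$ commutes with conjugation by $G$ and with bracketing by elements of $\fg$. The orthogonal space of $\fb$ in $\fg$ is $\fu$.

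The weights of the maximal torus on $E$ lie in the root lattice. Their heights give an algebra grading $E=\bigoplus_d E_d$, which is preserved by $\pi$. We use notation such as $E_{\ge d}$ and $\fg_{\ge d}$ accordingly. Put
$$
A=E_{\ge1},\qquad A_i=\fu_i\oplus\fm_{\ge\hgt\alpha_i}\quad(1\le i\le N+1),
$$
where $\fu_{N+1}=0$ and $\hgt\alpha_{N+1}$ is read as $h$. This is a descending chain with $A_1=A$, $A_{r+1}=E_{\ge2}$ and $\pi(A_i)=\fu_i$. For $i\le N$ we have
\begin{equation}\label{eq:chain}
AA_i+A_iA\sub A_{i+1},\qquad x_i(t)\in1+te_i+A_{i+1}.
\end{equation}
Indeed, for an enumeration by height, $A_i\sub E_{\ge\hgt\alpha_i}$ and $E_{>\hgt\alpha_i}\sub A_{i+1}$. In type $\rA$ we have $\fm=0$ and $A_i=\fu_i$, and \eqref{eq:chain} is clear for all the enumerations that we allow. In particular, $A_i$ is an ideal of $A$ and $U_i\sub1+A_i$. We write $U'=U_{r+1}$ and $\fu'=\fu_{r+1}$.

For $\lambda\in\fu^*$ and $u\in U$, put $\lambda^u(z)=\lambda(uzu^{-1})$, and let $\tl=\lambda\circ\pi\in A^*$. We repeatedly use the identity
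\begin{equation}\label{eq:cyc}
[a_1\cdots a_n,z]=\sum_{l=1}^n\,[a_l,\;a_{l+1}\cdots a_n\,z\,a_1\cdots a_{l-1}].
\end{equation}
It shows, for example, that $\{a\in A\mid\tl([a,A_i])=0\}$ is an associative subalgebra of $A$.

\subsection{The truncated logarithm}\label{ss:log}
Define
$$
\Log(1+a)=\sum_{n=1}^{p-1}(-1)^{n-1}\frac{a^n}{n},\qquad \sigma=\pi\circ\Log:U\to\fu .
$$
The next lemma is a variant of results in \cite[\S3]{GMR}.

\begin{lemma}\label{lem:sigma}
Let $\lambda\in\fu^*$ and $u=1+a\in U$.
\begin{itemize}
\item[(a)] The map $\sigma$ is a $U$-equivariant bijection with $\sigma(U_i)=\fu_i$. It induces group isomorphisms $U_i/U_{i+1}\to\fu_i/\fu_{i+1}$ and $U/U'\to\fu/\fu'$.
\item[(b)] Suppose that $j=i+1$ or $(i,j)=(1,r+1)$, and that $u$ fixes $\lambda|_{\fu_j}$. Then for $z\in\fu_i$,
$$
\lambda^u(z)-\lambda(z)=\tl([a,z])=\lambda([\sigma(u),z]).
$$
\item[(c)] For each $i$, the following are equivalent: $u$ fixes $\lambda|_{\fu_i}$; \ $\tl([a,A_i])=0$; \ $\lambda([\sigma(u),\fu_i])=0$.
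\end{itemize}
\end{lemma}

\begin{proof}
Equivariance is clear. If $v\in x_i(t)U_{i+1}$, then \eqref{eq:chain} gives $\sigma(uv)\equiv\sigma(u)+te_i$ modulo $\fu_{i+1}$. Hence $\sigma$ is injective and maps $U_i$ into $\fu_i$. Also $\sigma(u)\equiv a$ modulo $E_{\ge2}$. Part (a) follows by counting.

Since $\pi$ is equivariant and $\pi(A_i)=\fu_i$, the element $u$ fixes $\lambda|_{\fu_i}$ if and only if $\tl(uwu^{-1})=\tl(w)$ for all $w\in A_i$. Replacing $w$ by $wu$, we see that the first two conditions in (c) are equivalent.

In (b) we have $AA_i+A_iA\sub A_j$ and $\tl([a,A_j])=0$. As $zu^{-1}-z\in A_j$, we get
$$
\lambda^u(z)-\lambda(z)=\tl([a,zu^{-1}])=\tl([a,z]).
$$
By \eqref{eq:cyc}, $\tl([a^n,z])=0$ for $n\ge2$. So $\tl([a,z])=\tl([\Log u,z])=\lambda([\sigma(u),z])$.

Finally, we compare the first and third conditions in (c) by descending induction on $i$. By induction, either of them implies that $u$ fixes $\lambda|_{\fu_{i+1}}$, and then (b) shows that they are equivalent.
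\end{proof}

\begin{lemma}\label{lem:free}
Let $R$ be a nilpotent associative $k$-algebra, let $\tau\in R^*$, and let $u=1+a$ and $v=1+b$ with $a,b\in R$.
\begin{itemize}
\item[(a)] If $\tau$ vanishes on $[R,R]$ and on $R^p$, then $\tau(\Log uv)=\tau(\Log u)+\tau(\Log v)$.
\item[(b)] If $\tau$ vanishes on $[R,R^2]$ and on $R^{2p}$, then $\tau(\Log\,(u,v))=\tau([a,b])$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the free associative $\Z_{(p)}$-algebra on $a$ and $b$, modulo the words of length at least $p$ in (a), and at least $2p$ in (b). The module $F/[F,F]$ is free on cyclic words, so it is torsion-free. In $F\otimes\Q$, the Baker--Campbell--Hausdorff formula shows that $\log$ is additive modulo the span of the Lie brackets.

In (a), $\Log=\log$, so $\Log uv-\Log u-\Log v$ lies in $[F,F]$. In (b), $(u,v)-1$ has no terms of degree below $2$, so its $p$th power is zero and $\Log\,(u,v)=\log\,(u,v)$. Hence $\Log\,(u,v)-[a,b]$ lies in $[F,F]$ and has no terms of degree below $3$. By \eqref{eq:cyc}, it is a combination of brackets of a letter with a word of length at least $2$. In both cases the claim follows by mapping to $R$.
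\end{proof}

\section{Vanishing of long products}\label{sec:vanish}

In this section and the next we assume \eqref{eq:range}. Note that $h\le30\le6p$ for all exceptional types. Also $h\le 6p$ if $r\le9$, since then $h\le10$ in type $\rA$ and $h\le18$ in types $\rB$, $\rC$ and $\rD$.

\subsection{Elements of large height}

\begin{proposition}\label{prop:scale}
Let $s\in\fg_{\ge2p}$. There is $y\in\fg$ with $[y,s]=s$, such that $y\in\fb$ if $h\le6p$, and $y\in\fg_{\ge5-2p}$ otherwise.
\end{proposition}

\begin{proof}
The assertion is about a system of linear equations, so we may extend scalars to $\bar k$. Suppose first that $h\le6p$. An element $\Lambda\in\fg$ is orthogonal to $[\fb,s]$ exactly when $[\Lambda,s]\in\fu$. So it suffices to prove that
\begin{equation}\label{eq:dual}
\delta=[\Lambda,s]\in\fu\quad\text{implies}\quad\tr(\Lambda s)=0 .
\end{equation}

\smallskip\noindent\emph{Classical types.}
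We choose a $\fb$-stable flag $0\sub V_1\sub V_2\sub V$ such that the roots of the corresponding Levi subgroup of $G$ have height less than $2p$. In type $\rA$, where $\dim V=h$, take the three quotients to have dimension at most $2p$. In the other types, take $V_1$ totally isotropic of dimension $m=\min\{2p,r\}$ and $V_2=V_1^\perp$. This is suitable because $r-m\le p$ in types $\rB$ and $\rC$, and $r-m\le p+1$ in type $\rD$.

As $3\times3$ block matrices, $s$ is strictly upper triangular, and $\delta$ is upper triangular with nilpotent diagonal blocks. We have
$$
0=\delta_{32}=\Lambda_{31}s_{12},\qquad -\delta_{11}=s_{12}\Lambda_{21}+s_{13}\Lambda_{31},\qquad \delta_{33}=\Lambda_{31}s_{13}+\Lambda_{32}s_{23}.
$$
The first two equations give $(\Lambda_{31}s_{13})^n\Lambda_{31}=\Lambda_{31}(-\delta_{11})^n$ for all $n$. Hence $\Lambda_{31}s_{13}$ is nilpotent, and
$$
\tr(\Lambda s)=-\tr\delta_{11}+\tr\delta_{33}-\tr(\Lambda_{31}s_{13})=0.
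$$

\smallskip\noindent\emph{Exceptional types.}
Let $\gamma$ be the highest root, and write $h_\alpha=[e_\alpha,e_{-\alpha}]$. We use a grading $\fg=\bigoplus_{j=-2}^2\fg(j)$, with an element $z$ of the Cartan subalgebra acting on $\fg(j)$ as $j$. Let $L$ be the Levi subgroup with Lie algebra $\fg(0)$.

In types $\rG_2$, $\rF_4$, $\rE_6$ and $\rE_7$, grade by the coroot of $\gamma$, so that $z=h_\gamma$ and $\fg(-2)$ is spanned by $e_{-\gamma}$. Then $L$ has type $\rA_1$, $\rC_3$, $\rA_5$ or $\rD_6$ respectively, and its roots have height at most $9<2p$.

In type $\rE_8$, use Bourbaki's coordinates, with $\gamma=\varepsilon_8+\varepsilon_7$ and $\gamma'=\varepsilon_8-\varepsilon_7$, and grade by $\gamma+\gamma'=2\varepsilon_8$. Then $z=h_\gamma+h_{\gamma'}$, the group $L$ has type $\rD_7$, and its roots have height at most $11<2p$. Here $\fg(-2)$ is the $14$-dimensional orthogonal module for $L$. Each of its nonzero vectors is $L$-conjugate to $e_{-\gamma}$ or to $e_{-\gamma}+e_{-\gamma'}$, according as it is isotropic or not.

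Use subscripts for components in this grading. In all cases $s=s_1+s_2$, and $\delta\in\fu$ gives
$$
[\Lambda_{-2},s_1]=0,\qquad \delta_0=\xi+[\Lambda_{-2},s_2]\in\fu,\quad\text{where }\xi=[\Lambda_{-1},s_1].
$$
Thus $\delta_0$ is nilpotent. Also $\xi$ commutes with $\Lambda_{-2}$, since both $\Lambda_{-1}$ and $s_1$ do. Put $\tau_j=\tr(\Lambda_{-j}s_j)$, so that $\tr(\Lambda s)=\tau_1+\tau_2$. From $\tr(z\delta_0)=0$ we get $\tau_1+2\tau_2=0$. As $p$ is odd, it is enough to show that one of $\tau_1$ and $\tau_2$ is zero. This is clear if $\Lambda_{-2}=0$. Otherwise we conjugate by $L$, which fixes $z$ and keeps $\delta_0$ nilpotent, and reach one of two cases.

If $\Lambda_{-2}=e_{-\gamma}$, let $c$ be the coefficient of $e_\gamma$ in $s_2$. Since $\beta-2\gamma$ is not a root for any root $\beta\ne\gamma$, we have
$$
[\delta_0,e_{-\gamma}]=[[e_{-\gamma},s_2],e_{-\gamma}]=2c\,e_{-\gamma}.
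$$
So $c=0$ by nilpotence, and $\tau_2=0$. If $\Lambda_{-2}=e_{-\gamma}+e_{-\gamma'}$, then $z=[f,\Lambda_{-2}]$ with $f=e_\gamma+e_{\gamma'}$. Hence $-\tau_1=\tr(z\xi)=\tr(f[\Lambda_{-2},\xi])=0$. This proves \eqref{eq:dual}.

\smallskip\noindent\emph{The case $6p<h\le10p-21$.}
Now $G$ is classical, and the heights of the weights of $V$ take at most $h+1\le5(2p-4)$ consecutive values. Divide these into at most five intervals, each with at most $2p-4$ values, and let $P\le\GL(V)$ be the stabilizer of the resulting flag. Its Lie algebra $\fp$ is contained in $E_{\ge5-2p}$, and $s$ lies in the nilradical of $\fp$.

By a theorem of Hille and R\"ohrle \cite{HR}, the stabilizer in $\GL(V)$ of a flag of length at most five has finitely many orbits on this nilradical. The divisible group $\bar k^\times$ permutes these orbits by scaling, so it fixes each of them. Thus $s$ is tangent at $s$ to its own $P$-orbit. The centralizer of $s$ in $P$ is the unit group of the centralizer of $s$ in $\fp$, so the orbit map is separable and the tangent space is $[\fp,s]$. Hence $s=[y',s]$ with $y'\in\fp$, and we take $y=\pi(y')$.
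\end{proof}

\subsection{Products in stabilizer algebras}
For $\lambda\in\fu^*$, consider the associative algebras
$$
R_i=\{a\in A_i\mid\tl([a,A_i])=0\},\qquad R=\{a\in A\mid\tl([a,E_{\ge2}])=0\}.
$$

\begin{proposition}\label{prop:vanish}
The form $\tl$ vanishes on $R_i^{\,p}$ for each $i>r$, and on $R^{2p}$.
\end{proposition}

\begin{proof}
Let $s=a_1\cdots a_n$, where either $n=p$ and all $a_l\in R_i$, or $n=2p$ and all $a_l\in R$. In both cases $s\in E_{\ge2p}$. Choose $y$ for $\pi(s)$ as in Proposition \ref{prop:scale}. Then $\pi(s)=\pi([y,s])$, so \eqref{eq:cyc} gives
$$
\tl(s)=-\sum_{l=1}^n\tl([a_l,w_l]),\qquad w_l=a_{l+1}\cdots a_n\,y\,a_1\cdots a_{l-1}.
$$
It suffices to show that $w_l\in A_i$ in the first case, and $w_l\in E_{\ge2}$ in the second.

If $p=2$, then $G$ is of type $\rA$ and $y\in\fb$. Both claims are clear, since $A_i$ is a two-sided ideal of the associative algebra $\fb$. If $p$ is odd, then $y\in E_{\ge5-2p}$. In the first case, $w_l$ begins or ends with a factor from $A_i$. The product of its remaining factors has height at least $2(p-2)+5-2p=1$, so lies in $A$. In the second case, $w_l$ has height at least $(2p-1)+5-2p=4$.
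\end{proof}

\section{Parametrization of the irreducible characters of $U$}\label{sec:param}

\subsection{The subgroups $U_i$ for $i>r$}\label{ss:lower}
Let $r<i\le N+1$ and $\lambda\in\fu_i^*$. When quoting earlier results, we extend $\lambda$ arbitrarily to $\fu$. Put $\omega(x,y)=\lambda([x,y])$ for $x,y\in\fu_i$. For $j\ge i$, let $\fr_j$ be the radical of $\omega$ on $\fu_j$, and let $S_j$ be the stabilizer of $\lambda|_{\fu_j}$ in $U_j$. By Lemma \ref{lem:sigma},
$$
\sigma(S_j)=\fr_j\quad\text{and}\quad S_j\sub1+R_j .
$$
By Lemma \ref{lem:free}(a) and Proposition \ref{prop:vanish}, $\psi\circ\lambda\circ\sigma$ restricts to a linear character of $S_j$. Any element of $U$ that fixes $\lambda|_{\fu_j}$ normalizes $S_j$ and fixes this character. In particular
$$
H_i=S_iS_{i+1}\cdots S_{N+1}
$$
is a subgroup of $U_i$.

\begin{proposition}\label{prop:lower}
There is a unique linear character $\theta_i$ of $H_i$ that agrees with $\psi\circ\lambda\circ\sigma$ on every $S_j$ with $j\ge i$. The map
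$$
\lambda\mapsto\chi_{i,\lambda}=\Ind_{H_i}^{U_i}\theta_i
$$
is $U$-equivariant, and it induces a bijection from the set of $U_i$-orbits on $\fu_i^*$ to $\Irr(U_i)$. The orbit of $\lambda$ has size $\chi_{i,\lambda}(1)^2$.
\end{proposition}

\begin{proof}
Uniqueness is clear. Once $\theta_i$ is known to exist, equivariance follows from that of $\sigma$, and then $\chi_{i,\lambda}$ depends only on the $U_i$-orbit of $\lambda$. We prove the rest by descending induction on $i$, starting from the trivial case $i=N+1$.

Put $\mu=\lambda|_{\fu_{i+1}}$ and $\eta=\chi_{i+1,\mu}$. By induction, the inertia group of $\eta$ in $U_i$ is the product of $U_{i+1}$ and the stabilizer of $\mu$ in $U_i$. The form $\omega$ on $\fu_i$ depends only on $\mu$, and there are two cases.

\smallskip\noindent\emph{Case 1: $\fr_i\sub\fu_{i+1}$.}
Since $\omega$ is alternating, $\fr_i$ is a hyperplane in $\fr_{i+1}$. Thus $S_i\le S_{i+1}$, and we have $H_i=H_{i+1}$ and $\theta_i=\theta_{i+1}$. An element of $\fu_i\setminus\fu_{i+1}$ orthogonal to $\fu_{i+1}$ would lie in $\fr_i$, so there is none. By Lemma \ref{lem:sigma}(c), the inertia group of $\eta$ is $U_{i+1}$. Hence $\chi_{i,\lambda}=\Ind_{U_{i+1}}^{U_i}\eta$ is irreducible, of degree $q\eta(1)$, while the orbit size $|\fu_i:\fr_i|$ is $q^2|\fu_{i+1}:\fr_{i+1}|$. As $\omega(\fr_{i+1},e_i)=k$, Lemma \ref{lem:sigma}(b) shows that all extensions of $\mu$ to $\fu_i$ are conjugate under $S_{i+1}$.

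\smallskip\noindent\emph{Case 2: $\fr_i\not\sub\fu_{i+1}$.}
Now $\fu_i=\fr_i+\fu_{i+1}$ and $\fr_i\cap\fu_{i+1}=\fr_{i+1}$. So $U_i=S_iU_{i+1}$ and $S_i\cap U_{i+1}=S_{i+1}$. The group $S_i$ fixes $\theta_{i+1}$, and hence $\theta_i$ exists by (C1). We have $H_i\cap U_{i+1}=H_{i+1}$, so $\chi_{i,\lambda}$ is an extension of $\eta$ by (C2), and is irreducible. Both the degree and the orbit size are the same as for $\mu$. As $\lambda$ runs over the $q$ extensions of $\mu$, the character $\chi_{i,\lambda}$ is multiplied by the $q$ linear characters of $U_i/U_{i+1}$. These products are distinct by (C3).

\smallskip
Suppose that $\chi_{i,\lambda}=\chi_{i,\lambda'}$. By Clifford's theorem and induction, the restrictions of $\lambda$ and $\lambda'$ to $\fu_{i+1}$ are $U_i$-conjugate, and we may assume that they are equal. Then $\lambda$ and $\lambda'$ are conjugate in Case 1 and equal in Case 2. So the map on orbits is injective. It is surjective because the orbit sizes add up to $|\fu_i^*|=|U_i|$.
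\end{proof}

\subsection{From $U'$ to $U$}\label{ss:top}
Fix a representative $\mu$ of a $U$-orbit on $(\fu')^*$, and write $H'$, $\theta'$ and $\chi'$ for $H_{r+1}$, $\theta_{r+1}$ and $\chi_{r+1,\mu}$. The form $\omega(x,y)=\mu([x,y])$ is defined on all of $\fu$. Let $S$ be the stabilizer of $\mu$ in $U$, and put $S'=S\cap U'=S_{r+1}$. By Lemma \ref{lem:sigma},
$$
\fs=\sigma(S)=\{x\in\fu\mid\omega(x,\fu')=0\},
$$
and $\sigma$ induces an isomorphism $S/S'\to\fs/(\fs\cap\fu')$. The group $S$ normalizes $H'$ and fixes $\theta'$. By Proposition \ref{prop:lower}, the inertia group of $\chi'$ in $U$ is $SU'$.

The logarithm need not give a character of any subgroup of $S$ larger than $S'$. It does, however, give the correct commutator pairing.

\begin{lemma}\label{lem:pairing}
For $u,v\in S$ we have $\theta'((u,v))=\psi(\omega(\sigma(u),\sigma(v)))$.
\end{lemma}

\begin{proof}
Extend $\mu$ to $\lambda\in\fu^*$. By Lemma \ref{lem:sigma}(c), $a=u-1$ and $b=v-1$ lie in $R$. The form $\tl$ vanishes on $[R,R^2]$ by the definition of $R$, and on $R^{2p}$ by Proposition \ref{prop:vanish}. Since $(u,v)\in S'$, Lemma \ref{lem:free}(b) gives $\theta'((u,v))=\psi(\tl([a,b]))$. Now $b-\sigma(v)\in E_{\ge2}$, so by Lemma \ref{lem:sigma}(b),
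$$
\tl([a,b])=\tl([a,\sigma(v)])=\omega(\sigma(u),\sigma(v)).\qedhere
$$
\end{proof}

Choose a maximal isotropic subspace $\fk$ of $\fs$. It contains both $\fs\cap\fu'$ and the radical $\rad\omega$ of $\omega$ on $\fu$. So $K=\sigma^{-1}(\fk)$ is a normal subgroup of $S$ containing $S'$. By Lemma \ref{lem:pairing}, $\theta'$ is trivial on the derived subgroup of $K$. Hence $\theta'|_{S'}$ extends to a linear character of $K$, and by (C1), $\theta'$ extends to a linear character $\theta_0$ of
$$
H=KH'.
$$
Fix $\theta_0$, and fix an extension $\lambda_0\in\fu^*$ of $\mu$. For any extension $\lambda\in\fu^*$ of $\mu$, the function $\psi\circ(\lambda-\lambda_0)\circ\sigma$ is a linear character of $U/U'$. We define
\begin{equation}\label{eq:def}
\theta_\lambda=\theta_0\cdot\big(\psi\circ(\lambda-\lambda_0)\circ\sigma\big)\big|_H,\qquad\chi_\lambda=\Ind_H^U\theta_\lambda .
\end{equation}

\begin{proposition}\label{prop:top}
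The map $\lambda\mapsto\chi_\lambda$ induces a bijection from the set of $S$-orbits of extensions of $\mu$ to $\Irr(U\mid\chi')$. The $U$-orbit of $\lambda$ has size $\chi_\lambda(1)^2$.
\end{proposition}

\begin{proof}
Let $M=KU'$, which is normal in $U$, and let $\xi_\lambda=\Ind_H^M\theta_\lambda$. Since $H\cap U'=H'$, each $\xi_\lambda$ extends $\chi'$ by (C2). By (C3), these characters make up $\Irr(M\mid\chi')$, and $\xi_\lambda=\xi_{\lambda'}$ if and only if $\lambda$ and $\lambda'$ agree on $\fk$.

Let $u\in S$. Lemma \ref{lem:sigma}(b) gives
\begin{equation}\label{eq:shift}
\lambda^u=\lambda+\omega(\sigma(u),\cdot\,).
\end{equation}
By Lemma \ref{lem:pairing}, $\theta_\lambda(uvu^{-1})=\psi(\omega(\sigma(u),\sigma(v)))\,\theta_\lambda(v)$ for $v\in K$. As $u$ also fixes $\theta'$, it follows that $(\theta_\lambda)^u=\theta_{\lambda^u}$, and so $(\xi_\lambda)^u=\xi_{\lambda^u}$.

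Thus $u$ fixes $\xi_\lambda$ if and only if $\omega(\sigma(u),\fk)=0$. By the maximality of $\fk$, this means that $u\in K$. Any element of $U$ that conjugates one extension of $\chi'$ to another lies in $SU'$. So the inertia group of $\xi_\lambda$ in $U$ is $M$, and $\chi_\lambda=\Ind_M^U\xi_\lambda$ is irreducible. By Clifford theory, all of $\Irr(U\mid\chi')$ arises in this way, and $\chi_\lambda=\chi_{\lambda'}$ if and only if $\lambda'-\lambda^u$ vanishes on $\fk$ for some $u\in S$.

We check that this condition forces $\lambda'$ to be $S$-conjugate to $\lambda$. The space $\fs$ is the orthogonal space of $\fu'$ for $\omega$. So $\omega(\fs,\cdot\,)$ is the annihilator in $\fu^*$ of $\fu'+\rad\omega$. Since $\rad\omega\sub\fk$, this annihilator contains $\lambda'-\lambda^u$, and \eqref{eq:shift} gives the claim.

Finally, all the $\chi_\lambda$ have degree $|U:H|$, and all the coadjoint orbits that contain an extension of $\mu$ have size $|\fu:\rad\omega|$. We have just shown that there are equally many characters and orbits. The union of these orbits has $|U:U'|\,|U:S|$ elements. As $|U:S|=|U:SU'|\,\chi'(1)^2$, this number is the sum of the squares of the degrees, by (C4). The last assertion follows.
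\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ run over representatives of the $U$-orbits on $(\fu')^*$. By Proposition \ref{prop:lower}, the sets $\Irr(U\mid\chi_{r+1,\mu})$ partition $\Irr(U)$. Each coadjoint orbit $\cO$ contains extensions of exactly one such $\mu$, and these extensions form a single $S$-orbit. Put $\chi_\cO=\chi_\lambda$ for any of them. By Proposition \ref{prop:top}, this is a bijection satisfying (a), and (b) is given by \eqref{eq:def}.

For $i>r$, the character $\theta_\lambda$ restricts to $\theta_i$ on $H_i$. By Frobenius reciprocity, $\chi_\cO$ lies over the character of $U_i$ attached to $\lambda|_{\fu_i}$ in Proposition \ref{prop:lower}. By equivariance, the same is true for every $\lambda\in\cO$. If $\lambda$ vanishes on $[\fu_i,\fu_i]$, then $S_i=H_i=U_i$, and that character is $\psi\circ\lambda\circ\sigma$. This proves (c).
\end{proof}

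\subsection{An example}
Let $G$ be of type $\rG_2$ with $p\ge5$; this includes $p=5<h$. Take $\alpha_1$ short, so that $\alpha_3,\dots,\alpha_6$ are $\alpha_1+\alpha_2$, $2\alpha_1+\alpha_2$, $3\alpha_1+\alpha_2$ and $3\alpha_1+2\alpha_2$. Let $\mu=ae_6^*$ with $a\ne0$. The form $\omega$ pairs $e_2$ with $e_5$ and $e_3$ with $e_4$, and $\rad\omega$ is spanned by $e_1$ and $e_6$. We find
$$
H'=X_4X_5X_6,\qquad K=S=X_1X_5X_6,\qquad H=X_1X_4X_5X_6 .
$$
The forms $ae_6^*+be_1^*$, with $a\in\F_q^\times$ and $b\in\F_q$, therefore label $q(q-1)$ characters of degree $q^2$, each induced from $H$.

\section{Groups of type $\rA$ and large rank}\label{sec:large}

We now prove Theorem \ref{thm:fail}. The input is a theorem of Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik \cite{GJJ}. If $J$ is the augmentation ideal of the group algebra $k\Gamma$ of a finite $p$-group $\Gamma$, then
$$
|(1+J)_{\mathrm{ab}}|=|J/[J,J]|\cdot|\mathrm B_0(\Gamma)|,
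$$
where $\mathrm B_0(\Gamma)$ is the Bogomolov multiplier. As recalled in \cite{GJJ}, groups with $\mathrm B_0(\Gamma)\ne1$ exist for every $p$, and they can be taken of order $p^5$ for odd $p$. Fix such a group. Then $1+J$ has more linear characters than it has fixed points on $J^*$. We realize $1+J$ as a stabilizer inside a unitriangular group, in the spirit of the constructions in \cite{HP} and \cite{PS}.

\begin{lemma}\label{lem:flags}
Suppose that $\Gamma$ is generated by $g_1,\dots,g_d$, and let $J$ act on $W=k\Gamma\oplus k\Gamma$ by left multiplication. There are $d+3$ complete flags in $W$ such that $J$ is the set of nilpotent endomorphisms of $W$ preserving all of them.
\end{lemma}

\begin{proof}
Consider the submodules $k\Gamma\oplus0$, $0\oplus k\Gamma$, and $\{(x,xg)\mid x\in k\Gamma\}$ for $g=1,g_1,\dots,g_d$. A linear map preserving all of them has the form $f\oplus f$, where $f$ commutes with right multiplication by $\Gamma$. It is therefore left multiplication by an element of $k\Gamma$, and this element lies in $J$ if the map is nilpotent. Extend each of the $d+3$ submodules to a composition series of $W$. These series are complete flags with the required property.
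\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Put $t=d+3$ and $V=W^t$. If $|\Gamma|=p^5$, we may take $d=5$, and then $n=\dim V=16p^5$. Give $V$ the complete flag obtained by concatenating the flags of Lemma \ref{lem:flags}, and let $U$ be the corresponding unitriangular group. Then $\fu=\fl\oplus\fn$, where $\fl$ consists of block diagonal matrices and $\fn$ of all strictly block upper triangular matrices. Put $Q=1+\fn$. If $\nu$ is a linear form on an ideal $\mathfrak a$ of $\fu$ that vanishes on $\mathfrak a^2$, we write $\psi_\nu$ for the linear character $1+a\mapsto\psi(\nu(a))$ of $1+\mathfrak a$. It agrees with $\psi\circ\nu\circ\sigma$.

Define $\mu\in\fn^*$ by $\mu(a)=\sum_{j<t}\tr(a_{j,j+1})$. It vanishes on $\fn^2$. An element of $1+\fl$ fixes $\mu$ if and only if all its diagonal blocks are equal. By Lemma \ref{lem:flags}, the stabilizer of $\mu$ in $U$ is therefore $(1+J)\ltimes Q$, with $J$ embedded diagonally in $\fl$. Let $c=|\fl:J|$ be its index.

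The character $\psi_\mu$ extends to this semidirect product. By Clifford theory, $\Irr(U\mid\psi_\mu)$ is in bijection with $\Irr(1+J)$, and degrees are multiplied by $c$. So the number of characters of degree $c$ over $\psi_\mu$ is $|(1+J)_{\mathrm{ab}}|$.

Now let $\lambda\in\fu^*$ extend $\mu$. For $a\in\fn$ and $z\in\fl$ we have $\lambda^{1+a}(z)=\lambda(z)+\mu([a,z])$. Also $\mu([\fn,z])=0$ if and only if $z\in J$. Hence the $Q$-orbit of $\lambda$ consists of the $c$ extensions of $\mu$ that agree with $\lambda$ on $J$. It follows that the coadjoint orbits of $U$ over $\mu$, that is, those containing an extension of $\mu$, are in bijection with the orbits of $1+J$ on $J^*$. Sizes are multiplied by $c^2$. So the number of orbits of size $c^2$ over $\mu$ is $|J/[J,J]|$, which differs from the number of characters just found.

To apply (c), we pass to $Q_0=Q\cap U'$ and the restriction $\mu_0$ of $\mu$ to $\fn\cap\fu'$. The extensions of $\mu_0$ to $\fn$ are the forms $\mu+\nu|_\fn$ with $\nu\in(\fu/\fu')^*$. They meet a certain number $m\ge1$ of $U$-orbits on $\fn^*$. Accordingly, both $\Irr(U\mid\psi_{\mu_0})$ and the set of coadjoint orbits over $\mu_0$ split into $m$ parts. Each part is obtained from the part belonging to $\mu$ by multiplying by the linear character $\psi_\nu$ of $U$, or by adding the fixed form $\nu$. So both counts above are multiplied by $m$ on passing to $\mu_0$, and they remain different.

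The roots occurring in $Q_0$ form an upward closed set containing no simple root. We can therefore enumerate $\Phi^+$ so that $Q_0=U_i$ for some $i>r$. Suppose that a bijection satisfies (a) and (c). By (c), it maps the orbits over $\mu_0$ into $\Irr(U\mid\psi_{\mu_0})$. The sizes of these orbits add up to $|U:Q_0|$ times the number of conjugates of $\mu_0$. By (a) and (C4), their images must then be all of $\Irr(U\mid\psi_{\mu_0})$. So the number of orbits of size $c^2$ over $\mu_0$ equals the number of characters of degree $c$ over $\psi_{\mu_0}$, a contradiction.
\end{proof}

\end{document}
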